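# DFT and State Shift, Two Exact Ancilla-Free Compilations of Sublinear Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

We compile the Discrete Fourier Transform (DFT) on $n$ qubits into a circuit of depth $O(n\log\log n/\log n)$ with $O(n^{1+\epsilon})$ gates, for any fixed $\epsilon>0$. The circuit equals the DFT exactly, makes no measurements and uses no ancillas. To our knowledge, all earlier circuits with these three properties have at least linear depth. The same bounds follow for a state shift by any real amount. The main tool is a general way of replacing clean ancillas by dirty ones.

## 1 Introduction

This paper gives an exact circuit for the DFT that acts on the $n$ data qubits alone and has depth $o(n)$.

In Ref.[1], Tucci presented exact compilers for four operators. Two of them, QuanFou (for the DFT) and QuanShi (for the state shift), rest on the standard DFT circuit [2]. That circuit has $\Theta(n^2)$ gates and, when parallelized, depth $\Theta(n)$. Moore and Nilsson [3] conjectured that neither the exact DFT nor a simpler "staircase" circuit can be brought below linear depth. Ref.[4] disproved the staircase conjecture without ancillas. Its method needs each stage to be controlled by a single qubit, which is not the case for the DFT.

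The gate count of the exact DFT has fallen considerably. With ancillas it is $O(n\log n)$ and even slightly less [5, 6]; see Ref.[7] for a recent survey. Without ancillas it is $O(n^{1+\epsilon})$ [8]. The depth has been lowered only by adding ancillas or by giving up exactness:

| Circuit | Exact | Ancillas | Gates | Depth |
|---|---|---|---|---|
| Refs.[1, 2, 3] | yes | none | $\Theta(n^2)$ | $\Theta(n)$ |
| Ref.[8] | yes | none | $O(n^{1+\epsilon})$ | at least linear |
| Refs.[9, 10] | yes | $\mathrm{poly}(n)$ | $\mathrm{poly}(n)$ | $O(\log n)$ |
| Ref.[11] | no | none | $O(n\log n)$ | $O(\log n)$ |
| This paper | yes | none | $O(n^{1+\epsilon})$ | $O(n\log\log n/\log n)$ |

Our gain is asymptotic, and the constants are large. We do not claim that the new depth is optimal. The best lower bound we know is $\Omega(\log n)$ [5].

Circuits consist of arbitrary one- and two-qubit gates, with any pair of qubits allowed to interact. The **depth** is the number of layers of gates on disjoint qubits. A circuit $W$ compiles $U$ with $c$ **clean** and $w$ **dirty** ancillas if

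$$W\,|\psi\rangle|0^c\rangle|\chi\rangle=(U|\psi\rangle)|0^c\rangle|\chi\rangle \tag{1}$$

for every $|\psi\rangle$ and every $w$-qubit state $|\chi\rangle$. By linearity, any idle qubit can be borrowed as a dirty ancilla, even if it is entangled with the data. **Ancilla-free** means $c=w=0$.

We write $Z_{a,b}=\{a,a+1,\ldots,b\}$ and $e(\theta)=e^{2\pi i\theta}$. Logarithms are in base 2. Steps separated by commas are listed in time order.

## 2 DFT

The first operator to be compiled is $U_{DFT}=F_n$, where

$$F_n|x\rangle=2^{-n/2}\sum_{y\in Z_{0,2^n-1}}e(xy/2^n)\,|y\rangle . \tag{2}$$

**Theorem 1.** *For every fixed $\epsilon>0$, $F_n$ has an exact ancilla-free circuit with $O(n^{1+\epsilon})$ gates and depth $O(n\log\log n/\log n)$.*

We start from the usual splitting of a DFT [5]. Let $s=h+l$, and write $x=2^lx_1+x_0$ and $y=2^hy_1+y_0$, where $x_1,y_0$ have $h$ bits and $x_0,y_1$ have $l$ bits. Then

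$$e(xy/2^s)=e(x_1y_0/2^h)\;e(x_0y_0/2^s)\;e(x_0y_1/2^l). \tag{3}$$

Thus $F_s$ consists of $F_h$ on the high qubits, the **phase product** $e(x_0y_0/2^s)$, $F_l$ on the low qubits, and a permutation of the qubits. Any such permutation takes two layers of swaps.

While one half of the register is being transformed, the other half is idle, so dirty ancillas are plentiful. The known shallow exact circuits, however, use amplitude amplification, which needs clean ancillas. The next theorem bridges this gap.

**Theorem 2.** *Suppose a unitary $U$ on $m\ge2$ qubits has a circuit of depth $d$ with $c\ge1$ clean and $w$ dirty ancillas. Let $L=2^c$. Then $U\otimes U^\dagger$ has a circuit of depth*

$$4d+O(L^5+L\log m)$$

*with no clean ancillas and $O(L(m+c+w))$ dirty ones.*

The factor multiplying $d$ does not depend on $c$, and nothing is assumed about how the given circuit uses its ancillas. Theorem 2 lets us act as if we had $\Theta(\log n)$ clean qubits. These suffice to transform $\Theta(\log n)$ data qubits exactly in every $O(\log\log n)$ layers.

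Appendices A to C prepare the components. Appendix D proves Theorem 2, and Appendix E proves Theorem 1.

## 3 State Shift

The second operator is

$$U_{shift}(t)=F_n^\dagger D_tF_n,\qquad D_t|y\rangle=e(ty/2^n)|y\rangle . \tag{4}$$

For integer $t$ it sends $|x\rangle$ to $|x+t \bmod 2^n\rangle$. Up to the sign convention for $t$, Eq.(4) is the decomposition used in Ref.[1], and earlier by Draper [12]. For real $t$ it defines a continuous translation of the register. Since $D_t$ is one layer of one-qubit gates, Theorem 1 gives the following.

**Corollary.** *For every fixed $\epsilon>0$ and all real $t$, $U_{shift}(t)$ has an exact ancilla-free circuit with $O(n^{1+\epsilon})$ gates and depth $O(n\log\log n/\log n)$. Only one layer depends on $t$.*

The corollary is of interest for non-integer $t$. For integer $t$ it is better to avoid the DFT: Luo and Li [13] obtain $O(n)$ gates and depth $O(\log n)$ with one dirty ancilla. Appendix F records how a known trick removes that ancilla.

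## A Appendix: How to Compile with Borrowed Qubits

We quote four results about registers of $s$ qubits. They are the only outside results needed for Theorem 1.

**(Q1)** [14] The map $|x,a\rangle\to|x,a+x \bmod 2^s\rangle$ has a circuit of depth $O(\log s)$ with $O(s)$ clean ancillas.

**(Q2)** [15] The same addition, with its outgoing carry XORed into one further qubit, has an ancilla-free circuit of depth $O(\log^2s)$. Applying this to the low $s-1$ bits, with the top bit of $a$ receiving the carry, and adding one CNOT gives plain addition mod $2^s$ within the same bounds.

**(Q3)** [16] The increment $|a\rangle\to|a+1\bmod 2^s\rangle$ has a circuit with $O(s)$ gates, depth $O(\log s)$ and one dirty ancilla.

**(Q4)** [11] For $0<\gamma<1$ there is an ancilla-free circuit $G$ of depth $O(\log(s/\gamma))$ with $\|G-F_s\|_F^2\le\gamma2^s$, where $\|\cdot\|_F$ is the Frobenius norm.

We also use three standard devices. To **toggle** a qubit by a Boolean function $f$ of other qubits means to XOR $f$ into it.

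**Spreading.** A tree $T$ of CNOTs of depth $\lceil\log m\rceil$ maps $10\cdots0$ to $11\cdots1$ on $m$ qubits. It is linear over the bits. Hence the sequence $T^{-1}$, toggle the first qubit by $f$, $T$ toggles all $m$ qubits by $f$. Call this operation $X^f$.

**A bit times a linear form.** A linear form is an operator $\Lambda=\sum_j\lambda_j\sigma_z(j)$ with real $\lambda_j$. Flipping all its qubits changes its sign. So if $f$ depends on other qubits only,

$$e^{if\Lambda}=e^{i\Lambda/2}X^fe^{-i\Lambda/2}X^f . \tag{5}$$

This costs two toggles by $f$ and $O(\log m)$ further layers. Any real combination $x$ of bits is a constant plus a linear form. We denote that form by $\bar x$.

**Toggling by an AND.** Let $u,v$ be dirty qubits, and let $\Theta$ be the Toffoli gate that toggles $z$ by $uv$. Consider the sequence

$$\Theta,\ \ u\mathrel{\oplus}=f,\ \ \Theta,\ \ v\mathrel{\oplus}=g,\ \ \Theta,\ \ u\mathrel{\oplus}=f,\ \ \Theta,\ \ v\mathrel{\oplus}=g . \tag{6}$$

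It restores $u$ and $v$, and it toggles $z$ by

$$uv\oplus(u\oplus f)v\oplus(u\oplus f)(v\oplus g)\oplus u(v\oplus g)=fg .$$

Each of the four inner toggles targets one of $z,u,v$ and can borrow the other two. Negating a function costs one NOT. By induction, toggling by a formula of NOTs and two-input ANDs, with $D$ levels of ANDs, takes $O(4^D)$ gates and two dirty ancillas. This is the method of Ben-Or and Cleve [17].

## B Appendix: How to Compile a Phase Product

We need two versions. The first is very shallow but borrows many qubits.

**Lemma 1.** *Let $x,y$ be registers of at most $s$ qubits each, $s\ge2$. The phase $e(xy/2^s)$ has a circuit of depth $O(\log s)$ with $O(s^3)$ dirty ancillas and no clean ones.*

*Proof.* For each pair of bits $x_j,y_k$, borrow a register $a_{jk}$ of $s+1$ qubits and two qubits $u_{jk},v_{jk}$. By spreading, all the $u_{jk}$ can be toggled by their $x_j$ in depth $O(\log s)$, and likewise all the $v_{jk}$ by their $y_k$. Run Eq.(6) for all pairs at once, and spread each result over $a_{jk}$. This gives a circuit $C$ of depth $O(\log s)$ that complements each $a_{jk}$ exactly when $x_jy_k=1$.

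Complementing sends $a$ to $-1-a \bmod 2^{s+1}$. As in the controlled arithmetic of Ref.[18], we use it to reverse the sign of an addition. Let $B$ be the sequence: increment every $a_{jk}$, $C$, decrement every $a_{jk}$, $C$. By (Q3), borrowing $u_{jk}$, it has depth $O(\log s)$. It leaves $a_{jk}$ alone if $x_jy_k=0$. Otherwise it acts as

$$a\to a+1\to-a-2\to-a-3\to a+2 .$$

The phase $\Gamma=\prod_{j,k}e(2^{j+k}a_{jk}/2^{s+1})$ is one layer of one-qubit gates, and it is periodic in each $a_{jk}$ with period $2^{s+1}$. Therefore

$$B^\dagger\Gamma B\,\Gamma^\dagger=\prod_{j,k}e(2^{j+k}x_jy_k/2^s)=e(xy/2^s).\qquad\blacksquare$$

The second version borrows nothing. The idea of performing Toom–Cook interpolation in the phase is due to Kahanamoku-Meyer and Yao [8]. We rearrange it so that the subproducts run in parallel without ancillas.

**Lemma 2.** *Fix $\delta>0$. Let $x,y$ be registers of $s$ or $s+1$ qubits each. For every real $\phi$, the phase $e^{i\phi xy}$ has an ancilla-free circuit of depth $O(s^\delta)$, and hence with $O(s^{1+\delta})$ gates.*

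*Proof.* All the terms of $xy$ that contain one given bit can be applied in depth $O(\log s)$, by Eq.(5) and a one-qubit gate. So assume both registers have $s$ qubits. Let $T(s)$ be the depth needed for the worst $\phi$.

Fix an integer $k\ge2$. For $s<3k$ we have $T(s)=O_k(1)$. Otherwise put $h=\lfloor s/(3k)\rfloor$. Cut each register into three segments of $kh$ bits and fewer than $3k$ leftover bits. The leftover bits cost depth $O_k(\log s)$. There remain nine products of a segment $\xi$ of $x$ with a segment $\eta$ of $y$. We treat them one at a time.

Write $\xi=\sum_{j<k}\xi_j2^{hj}$ with $h$-bit digits $\xi_j$, and let $\xi(p)=\sum_j\xi_jp^j$. Define $\eta(p)$ likewise. The polynomial $\xi(p)\eta(p)$ has degree at most $2k-2$, so Lagrange interpolation at the point $2^h$ gives

$$\xi\eta=\sum_{p=1}^{2k-1}\mu_p\,\xi(p)\eta(p), \tag{7}$$

with real $\mu_p$ that do not depend on the data.

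The two idle segments of $x$ contain $2k-1$ disjoint registers $a_p$ of $h$ qubits. Those of $y$ contain registers $b_p$ in the same way. Let $A$ add $\xi(p)$ into $a_p$ mod $2^h$ for every $p$, by adding each digit $\xi_j$ a total of $p^j$ times with (Q2). This is $O_k(1)$ additions, all within the qubits of $x$. Let $B$ do the same for $\eta(p)$ and $b_p$.

Denote the new values by $a_p',b_p'$, and the numbers of outgoing carries by $\alpha_p,\beta_p$. All four are functions of the initial basis state, and as integers

$$\xi(p)=a_p'-a_p+2^h\alpha_p,\qquad \eta(p)=b_p'-b_p+2^h\beta_p .$$

Write $\eta(p)=\bar\eta(p)+\nu_p$, with $\nu_p$ constant. Since $a_p'-a_p=\bar a_p'-\bar a_p$, we get

$$\begin{aligned}\xi(p)\eta(p)={}&(a_p'-a_p)(b_p'-b_p)\\&+2^h\alpha_p\,\bar\eta(p)+2^h\beta_p(\bar a_p'-\bar a_p)\\&+\nu_p\,[\xi(p)-a_p'+a_p].\end{aligned} \tag{8}$$

We apply the three lines as separate phases, with the coefficients required by Eq.(7).

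The first line expands into four products. For each one, apply $A$, $B$, both or neither, so that the registers hold the required values. Then perform the $2k-1$ phase products of size $h$ in parallel, and undo the additions. The total depth is $4T(h)+O_k(\log^2s)$.

The second line is a sum of $O_k(1)$ terms. Each is a carry bit belonging to one of $x,y$ times a linear form on the other. For $\bar a_p'$, conjugate by $A$. To toggle a qubit by a given carry, run the preceding additions, perform the given addition with its carry sent to that qubit, and undo all these additions mod $2^h$. So Eq.(5) applies the second line in depth $O_k(\log^2s)$.

The third line needs only one-qubit gates, some of them conjugated by $A$.

Summing over the nine pairs of segments,

$$T(s)\le36\,T(\lfloor s/(3k)\rfloor)+O_k(\log^2s).$$

Hence $T(s)=O_k(s^{\log36/\log(3k)})$. Choose $k$ so that the exponent is at most $\delta$. $\blacksquare$

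## C Appendix: How to Compile a DFT with Few Clean Ancillas

The next lemma combines known ideas. Averaging (Q4) over shifts and phases comes from Ref.[11]. Making a DFT exact by equalizing its success amplitude and then amplifying comes from Ref.[9]. The oblivious form of amplification comes from Ref.[19]. We need the number of *clean* ancillas to be linear.

**Lemma 3.** *There is an integer constant $\kappa$ such that $F_s$, $s\ge2$, has an exact circuit of depth $O(\log s)$ with $\kappa s$ clean and $O(s^3)$ dirty ancillas.*

*Proof.* Let $M=2^s$ and $F=F_s$. Define $S|x\rangle=|x+1\bmod M\rangle$ and $Z|x\rangle=e(x/M)|x\rangle$. Eq.(2) gives $FSF^\dagger=Z$ and $FZF^\dagger=S^{-1}$. For $u,v\in Z_{0,M-1}$, put

$$P_{uv}=S^uZ^v,\qquad Q_{uv}=FP_{uv}F^\dagger=Z^uS^{-v}.$$

Take $G$ from (Q4) with $\gamma=1/2$, and let $\tau=\mathrm{tr}(F^\dagger G)/M$. Since $\|G-F\|_F^2/M=2-2\,\mathrm{Re}\,\tau$, we have $|\tau|\ge3/4$.

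Averaging a matrix over conjugation by powers of $S$ makes its diagonal entries equal. Averaging over powers of $Z$ removes all other entries. Hence

$$\frac1{M^2}\sum_{u,v}Q_{uv}^\dagger GP_{uv}=F\,\frac1{M^2}\sum_{u,v}P_{uv}^\dagger F^\dagger GP_{uv}=\tau F . \tag{9}$$

Hold $u,v$ in two clean registers. Let $V$ be the sequence: Hadamards on both registers, $P_{uv}$, $G$, $Q_{uv}^\dagger$, Hadamards again. Include in $V$ a gate on one more clean qubit whose $\langle0|\cdot|0\rangle$ entry is $1/(2\tau)$. Let $\Pi$ project these $2s+1$ qubits onto zero. Eq.(9) says that $\Pi V\Pi=\frac12F\Pi$. With $R=1-2\Pi$, expansion gives

$$VRV^\dagger RV\,\Pi=-V\Pi-2\Pi V\Pi+4V(\Pi V^\dagger\Pi)(\Pi V\Pi)=-F\Pi .$$

So $-VRV^\dagger RV$ compiles $F$ exactly and returns these qubits to zero.

The controlled powers of $S$ are additions, given by (Q1). The controlled powers of $Z$ are given by Lemma 1. The reflection $R$ is computed with a tree of Toffoli gates. Each of these has depth $O(\log s)$, and each uses and restores at most $O(s)$ further clean ancillas. $\blacksquare$

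**Lemma 4.** *For $4\le b\le s$, $F_s$ has an exact circuit of depth $O(s\log b/b)$ with $\kappa b$ clean and $O(s^3)$ dirty ancillas.*

*Proof.* Use Eq.(3) to halve the register $\ell$ times, as evenly as possible, where $\ell$ is least with $s/2^\ell\le b$. Then $2^\ell<2s/b$. Compile the bottom pieces by Lemma 3 and the phase products by Lemma 1. Do them one after another, reusing the ancillas. At $j$ levels above the bottom there are $2^{\ell-j}$ pieces, each of size at most $2^jb$. The depth is therefore

$$\sum_{j=0}^{\ell}2^{\ell-j}\,O(j+\log b)=O(s\log b/b).\qquad\blacksquare$$

## D Appendix: How to Replace Clean Ancillas by Dirty Ones

This appendix proves Theorem 2. We run many copies of the given circuit side by side on dirty qubits, and route the data to a copy whose ancillas happen to be zero. If there is no such copy, the dirty qubits can be compressed so as to create one.

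The first step is related to conditionally clean ancillas [20, 21]. The second is an argument of the "compress-or-random" type used in catalytic computation [22].

**Registers.** Let $W$ be the given circuit. We want $U$ on a register $A$ and $U^\dagger$ on a register $B$. Borrow $L$ **stations**, indexed by $i\in Z_{0,L-1}$. Station $i$ has a data register $D_i$ of $m$ qubits, a register $r_i$ of $c$ qubits standing in for the clean ancillas, and $w$ more qubits. Also borrow a register $r_*$ of $c$ qubits, a register $g$ of $m$ qubits, and two qubits for Eq.(6).

Let $\mathcal W$ apply $W$ at all stations in parallel. By Eq.(1), $W$ maps the subspace $r_i=0$ of station $i$ onto itself. Being unitary, it also preserves the orthogonal complement $r_i\ne0$.

Define the **pattern** of a basis state as the list of which of $r_*,r_0,\ldots,r_{L-1}$ are zero. Then $\mathcal W$ and $\mathcal W^\dagger$ preserve the subspace belonging to each pattern.

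**Routing.** Let $f_0,\ldots,f_{L-1}$ be mutually exclusive conditions on the pattern, such that $f_i$ implies $r_i=0$. Let $P$ project onto the states where one of them holds. Let $\Sigma_A$ swap $A$ with $D_i$ when $f_i$ holds, and do nothing when none holds. Define $\Sigma_B$ likewise. We claim that

$$K:=(\Sigma_A\mathcal W\,\Sigma_A)(\Sigma_B\mathcal W^\dagger\Sigma_B)=P\,U_AU_B^\dagger+(1-P). \tag{10}$$

All six factors preserve the pattern, so we may fix one pattern. A station $j$ for which $f_j$ fails takes part in no swap. It receives $W^\dagger$ and then $W$, so it is restored. If $f_i$ holds, then $r_i=0$ before and after each factor, and $W$ acts on station $i$ simply as $U$ on $D_i$. The surrounding swaps turn the two actions at that station into $U_B^\dagger$ and $U_A$. This proves Eq.(10).

**First round.** Let $f_i$ say that $r_i=0$ and that $r_j\ne0$ for all $j<i$. The resulting operator $K_1$ applies $U_AU_B^\dagger$ everywhere except on the set

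$$\mathcal N=\{r_j\neq0\text{ for all }j\in Z_{0,L-1}\},$$

where it does nothing. Note that $r_*$ is unrestricted in $\mathcal N$.

**Second round.** Let $f_i$ say that $r_*\ne0$, that $r_i=0$, and that $r_j\ne0$ for all $j\ne i$. The resulting operator $K_2$ applies $U_AU_B^\dagger$ exactly on the set

$$\mathcal O=\{r_*\ne0,\text{ and exactly one of }r_0,\ldots,r_{L-1}\text{ is zero}\}.$$

We now construct an involution $\pi$ that exchanges $\mathcal N$ with $\mathcal O$. For example, for $c=1$ it acts on $(r_*;r_0,r_1)$ by

$$(0;1,1)\leftrightarrow(1;0,1),\qquad(1;1,1)\leftrightarrow(1;1,0).$$

In general, for $i\in Z_{0,L-1}$ and $v\in Z_{1,L-1}$, let $\pi_{iv}$ be the exchange

$$(r_*,r_i)=(i,v)\ \leftrightarrow\ (r_*,r_i)=(v,0),\qquad\text{provided }r_j\ne0\text{ for all }j\ne i. \tag{11}$$

The left side lies in $\mathcal N$ and the right side in $\mathcal O$. A state of $\mathcal N$ is moved by exactly one exchange, the one with $i=r_*$ and $v=r_i$. A state of $\mathcal O$ is also moved by exactly one, with $i$ the position of the zero and $v=r_*$. So the $\pi_{iv}$ move disjoint sets of states, and their product $\pi$ exchanges $\mathcal N$ with $\mathcal O$.

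Consequently $\pi K_2\pi$ applies $U_AU_B^\dagger$ on $\mathcal N$ and does nothing elsewhere. Hence

$$\pi K_2\pi\,K_1=U_A\otimes U_B^\dagger\otimes1 \tag{12}$$

as an identity of operators on all the qubits.

**Cost.** Eq.(12) contains four factors $\mathcal W$ or $\mathcal W^\dagger$, of total depth $4d$.

Each $f_i$ is a formula with $\log(Lc)+O(1)$ levels of ANDs, so toggling by it takes $O(L^2c^2)$ gates. To swap $A$ with $D_i$ under the condition $f_i$, perform the following two steps twice:

1. For every $j$, swap the $j$th qubits of $A$ and $D_i$ under the control of the $j$th qubit of $g$.
2. Toggle all of $g$ by $f_i$.

This restores $g$, and it swaps each pair an odd number of times exactly when $f_i$ holds. Doing this for each $i$ in turn gives $\Sigma_A$ in depth $O(L^3c^2+L\log m)$. The same bound holds for $\Sigma_B$.

The two $2c$-bit strings in Eq.(11) can be made to differ in a single bit by conjugating with fewer than $2c$ CNOTs. Then $\pi_{iv}$ toggles that bit by a formula in the other bits, again with $\log(Lc)+O(1)$ levels of ANDs. So $\pi$ takes $O(L^4c^2)$ gates.

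Since $c^2\le2L$, the total depth is $4d+O(L^5+L\log m)$. We have borrowed $L(m+c+w)+m+c+2$ qubits. $\blacksquare$

## E Appendix: How to Compile a DFT with No Ancillas

This appendix proves Theorem 1. We may assume that $\epsilon\le1/2$ and that $n$ is large. Set

$$m=\lceil n^{\epsilon/4}\rceil,\qquad b=\Big\lfloor\frac{\log m}{10\kappa}\Big\rfloor,\qquad c=\kappa b .$$

Then $b=\Theta(\log n)$ and $L=2^c\le m^{1/10}$.

Use Eq.(3) to halve the register $\ell$ times, as evenly as possible, where $\ell$ is least with $n/2^\ell\le m$. This leaves $2^\ell<2n/m$ **blocks**. Their sizes take at most two values, both between $\lfloor m/2\rfloor$ and $m$.

**Phase products.** Compile these by Lemma 2 with $\delta=\epsilon$. Level $j$, counted from the top, has $2^j$ phase products of size $O(n/2^j)$. Together with the qubit permutations, they have total depth

$$\sum_{j<\ell}2^j\,O\big((n/2^j)^{\epsilon}\big)=O(n/m^{1-\epsilon})=O(n/\sqrt m). \tag{13}$$

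Their total gate count is $\sum_{j<\ell}2^j\,O((n/2^j)^{1+\epsilon})=O(n^{1+\epsilon})$.

**Blocks.** For a block of size $s$, apply Theorem 2 to the circuit of Lemma 4. This compiles $F_s\otimes F_s^\dagger$ with no clean ancillas, in depth

$$O\big(m\log b/b+L^5+L\log m\big)=O(m\log b/b), \tag{14}$$

because $L^5+L\log m=O(\sqrt m)$. The circuit acts on $O(Lm^3)=O(m^4)$ qubits. Its depth is $O(m)$, so it has $O(m^5)$ gates.

**Borrowed qubits.** The first use of Eq.(3) splits the register into two halves, which are transformed at different times. While one half is being transformed, the other has at least $\lfloor n/2\rfloor$ idle qubits. Since $m^4=O(n^\epsilon)=o(n)$, the idle half can supply all the dirty ancillas. Separately from these, it can supply one **spare** register for each of the two block sizes.

Whenever a block needs $F_s$, apply $F_s\otimes F_s^\dagger$ to that block and the spare register of size $s$. When the active half is finished, each spare register has received $(F_s^\dagger)^q$ for a known integer $q$, and nothing else.

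Now $F_s^2|x\rangle=|-x \bmod 2^s\rangle$, so $F_s^4=1$. We therefore restore each spare register by applying the standard circuit for $F_s$ a total of $q\bmod4$ times. This takes $O(m^2)$ gates. The net effect is exactly the DFT on the active half and the identity on the idle half, as Eq.(3) requires.

**Total.** By Eqs.(13) and (14), the depth is

$$O\Big(\frac nm\cdot\frac{m\log b}{b}+\frac n{\sqrt m}+m^2\Big)=O\Big(\frac{n\log\log n}{\log n}\Big).$$

The number of gates is $O(nm^4+n^{1+\epsilon}+m^2)=O(n^{1+\epsilon})$. Every gate acts on the $n$ data qubits. $\blacksquare$

## F Appendix: How to Compile an Integer Shift with No Ancillas

This appendix only combines known results. Ref.[13] adds any constant to a register of $s$ qubits, mod $2^s$, with $O(s)$ gates, depth $O(\log s)$ and one dirty ancilla.

An even shift acts on the top $n-1$ qubits only, so it can borrow the lowest qubit. For an odd shift, it remains to add 1.

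Let $z$ be the top qubit, let $x$ be the value of the others, and put $M=2^{n-1}$. Adding 1 means toggling $z$ by $[x=M-1]$ and then applying the increment $S$ to $x$. By (Q3), $S$ can borrow $z$.

For the toggle we use Gidney's phase gradient trick [23]. Let $\Gamma=e^{i\pi zx/M}$, which Eq.(5) compiles with $O(n)$ gates in depth $O(\log n)$. The increment changes $x$ by $1-M[x=M-1]$, so

$$S^\dagger\Gamma S\,\Gamma^\dagger=e^{i\pi z/M}\,(-1)^{z[x=M-1]} .$$

Cancel the first factor with a one-qubit gate, and conjugate by a Hadamard on $z$. This gives the toggle. Every integer shift therefore has an exact ancilla-free circuit with $O(n)$ gates and depth $O(\log n)$.
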